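\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\begin{document}
\title[Weakly anti-selfdual almost K\"ahler metrics]{Weakly anti-selfdual
almost K\"ahler metrics\\ on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every K\"ahler class on a compact complex surface of positive
geometric genus contains a metric which is conformal to an almost K\"ahler
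metric with harmonic selfdual Weyl tensor $W^+$. No stability condition is
needed. Unless the surface is a torus or a K3 surface, the almost K\"ahler
structure is not integrable, and $W^+$ has exactly two eigenvalues at each
point. Conversely, every compact almost K\"ahler $4$-manifold with these
properties comes from the scalar equation which we solve. In particular the
Goldberg conjecture does not extend to metrics with harmonic $W^+$, even
arbitrarily close to a K\"ahler--Einstein metric.
\end{abstract}
\maketitle

\section*{Introduction}

By the Bianchi identity, both halves $W^\pm$ of the Weyl tensor of an oriented
Einstein $4$-manifold are harmonic. Each of the equations $\delta W^\pm=0$ may
therefore be regarded as a weak Einstein condition. Apostolov, Calderbank and
Gauduchon \cite{ACG} classified the K\"ahler surfaces with $\delta W^-=0$,
which they call weakly selfdual. They then asked how far this condition forces
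a compact almost K\"ahler $4$-manifold to be K\"ahler. Behind that question is
Goldberg's conjecture \cite{Go} that a compact almost K\"ahler Einstein
manifold is K\"ahler, which Sekigawa \cite{Se} proved for non-negative scalar
curvature; see \cite{AD} for a survey.

This paper concerns the other equation, $\delta W^+=0$, whose solutions we call
\emph{weakly anti-selfdual}. It is this half of the Einstein condition that
accounts for Sekigawa's theorem in dimension four: LeBrun \cite{Le15} showed
that a compact weakly anti-selfdual almost K\"ahler $4$-manifold of
non-negative scalar curvature is K\"ahler. Further integrability criteria are
due to Kirchberg \cite{Ki} and I.~Kim \cite{Kim2}. Compact non-integrable
examples with $W^+\equiv0$ were given by Kim \cite{Kim1}; we know of no earlier
ones with $W^+\not\equiv0$. A K\"ahler metric is weakly anti-selfdual precisely
when its scalar curvature is constant, so in the integrable case existence is
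obstructed by K-instability, even on surfaces with ample canonical bundle
\cite{Ro}.

We show that non-integrable solutions are plentiful, and that for them this
obstruction disappears. Say that a metric has \emph{type D} if $W^+$ has
exactly two distinct eigenvalues at every point. For a K\"ahler form $\omega$
and a holomorphic $2$-form $\Omega$ on a complex surface, let $S$ be half the
scalar curvature of $\omega$, and define $\mu\geq0$ by
$(\re\Omega)^2=\mu\,\omega^2$. Our results can be collected as follows.

\begin{thm}
{\rm (i)} The compact connected weakly anti-selfdual almost K\"ahler
$4$-manifolds $(M,h,J,F)$ of type D are exactly those given by
\[
h=(1+\mu)^{1/2}g,\qquad F=\omega+\re\Omega,
\]
where $(g,I,\omega)$ is a K\"ahler structure on $M$, $\Omega$ is a holomorphic
$2$-form, and
\begin{equation}\label{eq:main}
S=-c\,(1+\mu)^{-1/4}
\end{equation}
for a constant $c\neq0$. Here $J$ is integrable if and only if $\Omega=0$,
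cf.~Theorem~{\rm\ref{th:structure}}.

\smallskip\noindent{\rm (ii)} Let $\alpha$ be any K\"ahler class on a compact
connected complex surface with non-trivial canonical bundle, and let
$\Omega_0\neq0$ be a holomorphic $2$-form. There is a number
$c_*(\alpha)\in(0,\infty)$, determined by the K-energy of $\alpha$, with the
following property: equation \eqref{eq:main} has a solution with
$\omega\in\alpha$ and $\Omega$ a positive multiple of $\Omega_0$ if and only if
$c>c_*(\alpha)$, cf.~Theorem~{\rm\ref{th:exist}}.

\smallskip\noindent{\rm (iii)} Every sufficiently large multiple of $\Omega_0$
occurs in {\rm (ii)}. If $\alpha$ contains a metric of constant scalar
curvature and there are no non-zero holomorphic vector fields, then every
positive multiple occurs, and the solutions converge smoothly to that metric as
$\Omega\to0$, cf.~Theorem~{\rm\ref{th:classes}}.
\end{thm}

When the canonical bundle is trivial, Yau's Ricci-flat metrics \cite{Yau} solve
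\eqref{eq:main} with $c=0$. Thus \emph{every} K\"ahler class on a surface with
$p_g>0$ contains a metric conformal to a weakly anti-selfdual almost K\"ahler
metric. We also obtain the list of smooth $4$-manifolds which carry
non-integrable solutions of type D (Corollary~\ref{cor:diffeo}), and solutions
whose symplectic form admits no compatible K\"ahler or Einstein metric
(Corollary~\ref{cor:ball}).

We do not settle the Goldberg conjecture: none of our metrics is Einstein. What
they show is that, for negative scalar curvature, integrability cannot be
deduced from $\delta W^+=0$ together with closeness to a K\"ahler--Einstein
metric (Corollary~\ref{cor:KE}). We also leave open the uniqueness of solutions
of \eqref{eq:main}.

The reduction to \eqref{eq:main} combines two known ingredients:
Derdzi\'nski's conformal change \cite{De}, which also plays a central part in
\cite{ACG}, and the symplectic forms $\omega+\re\Omega$, used by Dr\u aghici
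\cite{Dr} to compare the K\"ahler and symplectic cones. To solve the equation
we rely on the convexity of the K-energy, due to Berman and Berndtsson
\cite{BB}, on the estimates of Chen and Cheng \cite{CC}, and on a variant of
Chen's twisted continuity path \cite{Ch18}. A different, variational, equation
relating the scalar curvature to the volume form has been studied by Sha
\cite{Sha} in the positive case, where solvability depends on a coercivity
condition.

Our approach is to fix $c$ and treat $t=\int(\re\Omega)^2/\int\omega^2$ as an
unknown. Wherever the volume form concentrates, $S$ is close to $-c$. For large
$c$ this outweighs any instability, and bounds the energy of the K\"ahler
potential by a multiple of $\log(2+t)$. On the other hand, Bochner's formula
for $\Omega$ forces that energy to be at least a multiple of $t^{1/4}$ when $t$
is large. Hence $t$ is bounded. The second step compares $\omega$ with a metric
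of prescribed volume form, in the spirit of Popovici \cite{Po}.

Section~\ref{s:wasd} contains the reduction to \eqref{eq:main}. In
Section~\ref{s:energy} we define $c_*(\alpha)$ and show that $c>c_*(\alpha)$ is
necessary. The a priori estimates are in Section~\ref{s:est} and the existence
proof is in Section~\ref{s:exist}. The last section returns to almost K\"ahler
geometry.

\section{Weakly anti-selfdual almost K\"ahler manifolds}\label{s:wasd}

\subsection{Conformally K\"ahler metrics}

An almost K\"ahler structure $(h,J,F)$ on an oriented $4$-manifold amounts to a
metric $h$ and a closed selfdual $2$-form $F=h(J\cdot,\cdot)$ with $|F|_h^2=2$.
All our manifolds are connected.

\begin{defi} A metric $h$ on an oriented $4$-manifold is {\rm weakly
anti-selfdual} if $\delta^hW^+=0$. It has {\rm type D} if the endomorphism
$W^+$ of $\Lambda^+M$ has exactly two distinct eigenvalues at each point.
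\end{defi}

Let $(g,I,\omega)$ be a K\"ahler structure with Ricci form $\rho$. For a
$(1,1)$-form $\chi$ and a real function $\psi$ we put
\[
\tr\chi=\frac{2\,\chi\wedge\omega}{\omega^2},\qquad
\Delta\psi=\tr\ddb\psi,\qquad
|\partial\psi|^2=\tr(i\partial\psi\wedge\bar\partial\psi).
\]
Thus $S=\tr\rho$. The tensor $W^+$ is a non-zero universal multiple of $S$
times the trace-free part of $\omega\otimes\omega$. So $g$ has type D if and
only if $S$ has no zero, and then $\omega$ spans the simple eigenspace of
$W^+$.

\begin{lemma}\label{lem:Derd}
\textup{(Derdzi\'nski \cite{De}; for (a) see also \cite[\S1.6]{ACG})}

{\rm (a)} If $g$ is K\"ahler and $S$ has no zero, then a metric conformal to
$g$ is weakly anti-selfdual if and only if it is a constant multiple of
$S^{-2}g$.

{\rm (b)} If $h$ is weakly anti-selfdual of type D, then $|W^+|_h^{2/3}h$ is
K\"ahler with respect to the almost complex structure, defined up to sign,
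which spans the simple eigenspace of $W^+$.
\end{lemma}

\subsection{Reduction to a scalar equation}

\begin{theo}\label{th:structure}
Let $(g,I,\omega)$ be a K\"ahler structure and $\Omega$ a holomorphic $2$-form
satisfying \eqref{eq:main} with $c\neq0$. Then $h=(1+\mu)^{1/2}g$ and
$F=\omega+\re\Omega$ define a weakly anti-selfdual almost K\"ahler structure of
type D, which is integrable if and only if $\Omega=0$. On a compact manifold,
every weakly anti-selfdual almost K\"ahler structure of type D is of this form.
\end{theo}

\begin{proof}
The form $F$ is closed and selfdual, and $|F|^2_g=2(1+\mu)$. Hence $h$ is the
unique metric conformal to $g$ with $|F|_h^2=2$. Equation \eqref{eq:main} gives
$h=c^2S^{-2}g$. So $h$ has type D, and it is weakly anti-selfdual by
Lemma~\ref{lem:Derd}(a). If $(h,F)$ is K\"ahler, then $F$ and $\omega$ both
span the simple eigenspace of $W^+$, so $\Omega=0$. If $\Omega=0$, then
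$(h,F)=(g,\omega)$.

Now let $(M,h,J,F)$ be compact, weakly anti-selfdual and of type D. By
Lemma~\ref{lem:Derd}(b), $h$ is conformal to a K\"ahler structure
$(g,I,\omega)$ whose scalar curvature has no zero. This structure is defined
either on $M$, or on a connected double cover whose deck transformation changes
the sign of $\omega$. A closed selfdual form on a compact K\"ahler surface can
be written $F=a\,\omega+\re\Omega$, with $a$ constant and $\Omega$ holomorphic.
If $a=0$, then $\Omega$ has no zero, so $c_1(I)=0$ and $\int S\,\omega^2=0$,
which is impossible. Thus $a\neq0$. Since $F$ is defined on $M$, the double
cover does not occur.

After rescaling $g$, and replacing $I$ by $-I$ if necessary, we have $a=1$.
Then $h=(1+\mu)^{1/2}g$, and Lemma~\ref{lem:Derd}(a) gives \eqref{eq:main}.
\end{proof}

\subsection{Normalizations}\label{s:norm}

In Sections \ref{s:energy}--\ref{s:exist} we fix a compact complex surface
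$(M,I)$ with non-trivial canonical bundle, a K\"ahler class $\alpha$, and a
holomorphic $2$-form $\Omega_0\neq0$. The zero divisor of $\Omega_0$ is not
empty, so
\[
V:=\alpha^2>0,\qquad \sigma:=-4\pi\,c_1(M)\cdot\alpha/V>0.
\]
For a K\"ahler form $\omega\in\alpha$ we write
$\av{\psi}=V^{-1}\int\psi\,\omega^2$. Thus $\av{S}=-\sigma$. We scale
$\Omega_0$ so that $\nu:=(\re\Omega_0)^2$ has integral $V$, and put
\[
u=(\nu/\omega^2)^{1/2},\qquad G(x)=(1+x)^{-1/4}.
\]
The function $u$ is Lipschitz, $u^2$ is smooth, and $\av{u^2}=1$. For
$\Omega=\sqrt t\,\Omega_0$ with $t>0$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:S}
S=-c\,G(tu^2).
\end{equation}
Taking averages gives
\begin{equation}\label{eq:mean}
c\,\av{G(tu^2)}=\sigma .
\end{equation}
Since $G$ is convex and decreasing, \eqref{eq:mean} implies
\begin{equation}\label{eq:Jensen}
\sigma<c\leq\sigma(1+t)^{1/4}.
\end{equation}
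Conversely, $u>0$ almost everywhere, so for any $\omega\in\alpha$ and any
$c>\sigma$ there is a unique $t=t(\omega,c)>0$ satisfying \eqref{eq:mean}.

\section{The K-energy}\label{s:energy}

\subsection{Energy functionals}

Choose a K\"ahler form $\omega_0\in\alpha$, with Ricci form $\rho_0$. We write
any other K\"ahler form in $\alpha$ as
\[
\omega=\omega_0+\ddb\varphi,\qquad \sup\varphi=0,\qquad
\omega^2=e^f\omega_0^2 .
\]
Traces, Laplacians and averages refer to $\omega$. In particular
\begin{equation}\label{eq:traces}
\Delta\varphi=2-\tr\omega_0,\qquad S=-\Delta f+\tr\rho_0 .
\end{equation}
By \cite{Ti} there are constants $a,C>0$, independent of $\omega$, with
\begin{equation}\label{eq:Tian}
\int_M e^{-a\varphi}\omega_0^2\leq C.
\end{equation}
Let $p_j=V^{-1}\int(-\varphi)\,\omega^j\wedge\omega_0^{2-j}$. Integration by
parts gives $0\leq p_0\leq p_1\leq p_2$, and $p_0$ is bounded by
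\eqref{eq:Tian}. For a closed real $(1,1)$-form $\chi$, the number
$\bar\chi=\av{\tr\chi}$ does not depend on $\omega$. We define
\begin{gather*}
\cD(\omega)=\tfrac13(p_0+p_1+p_2)\geq0,\qquad \cH(\omega)=\av{f}\geq0,\\
\cJ_\chi(\omega)=\frac1V\int_M\varphi\,\chi\wedge(\omega_0+\omega)
+\bar\chi\,\cD(\omega),\qquad \cM=\cH-\cJ_{\rho_0}.
\end{gather*}
Here $-\cD$ is the Monge--Amp\`ere energy of $\varphi$, $\cH$ is the entropy,
and $\cM$ is Mabuchi's K-energy. They all vanish at $\omega_0$. The variations
of $\cH$, $\cJ_\chi$ and $\cM$ are respectively
\begin{equation}\label{eq:var}
\av{\dot\varphi\,\Delta f},\qquad \av{\dot\varphi\,(\tr\chi-\bar\chi)},\qquad
-\av{\dot\varphi\,(S+\sigma)}.
\end{equation}
Since $\varphi\leq0$ and $\cJ_{\omega_0}=\frac13(2p_2-p_1-p_0)$, we have
\begin{equation}\label{eq:J}
|\cJ_\chi|\leq C_\chi\cD,\qquad \cJ_{\omega_0}\geq0,\qquad
\cJ_{\omega_0}\geq\tfrac13\cD-C.
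\end{equation}

\begin{defi} We put
\begin{gather*}
\lambda(\alpha)=\sup\{\lambda\in\R:\cM-\lambda\cD\text{ is bounded below}\},\\
c_*(\alpha)=\sigma+\max\{0,-\lambda(\alpha)\}.
\end{gather*}
\end{defi}

A change of $\omega_0$ alters $\cM$ by a constant and $\cD$ by a bounded
amount, so these numbers depend only on $\alpha$. By \eqref{eq:J},
$\lambda(\alpha)>-\infty$. Hence $c_*(\alpha)$ is always finite.

\subsection{Convexity}

\begin{lemma}\label{lem:slope}
Let $\omega\in\alpha$ be a K\"ahler form.

{\rm (a)} There is a continuous function $v$, with $0\leq v\leq-\varphi$ and
$\av{v}=\cD(\omega)$, such that for every closed $(1,1)$-form $\chi\geq0$,
\[
(\cM+\cJ_\chi)(\omega)+\av{v\,(-S-\sigma+\tr\chi-\bar\chi)}\leq0 .
\]

{\rm (b)} $\cM(\omega)\geq\bigl(\sigma+\min S(\omega_0)\bigr)\,\cD(\omega)$.
\end{lemma}

\begin{proof}
Let $\varphi_r$, $0\leq r\leq1$, be Chen's weak geodesic from $0$ to $\varphi$
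\cite{Ch00}. It is $C^1$ on $M\times[0,1]$ and convex in $r$, and it is the
largest subgeodesic whose end values are at most $0$ and $\varphi$. We use the
following facts from \cite{BB}. Along $\varphi_r$, the Monge--Amp\`ere energy
is affine, and $\cM$ and $\cJ_\chi$ are convex. At either end, the one-sided
derivative of each of these functionals in the inward direction is at least the
value of its first variation formula, with equality for the Monge--Amp\`ere
energy.

The constant path $\varphi$ is a subgeodesic, so $\varphi_r\geq\varphi$.
Together with convexity in $r$, this gives
\[
\dot\varphi_0\leq\varphi\leq\dot\varphi_1\leq0.
\]
Since the Monge--Amp\`ere energy is affine,
\[
\frac1V\int_M(-\dot\varphi_0)\,\omega_0^2=\av{-\dot\varphi_1}=\cD(\omega).
\]
Part (a), with $v=-\dot\varphi_1$, is now the tangent line inequality for
$\cM+\cJ_\chi$ at $r=1$. The tangent line inequality for $\cM$ at $r=0$ is
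$\cM(\omega)\geq V^{-1}\int(-\dot\varphi_0)(S(\omega_0)+\sigma)\,\omega_0^2$,
which gives (b).
\end{proof}

\begin{prop}\label{prop:nec}
If \eqref{eq:S} has a solution with $\omega\in\alpha$ and $t>0$, then
$c>c_*(\alpha)$.
\end{prop}

\begin{proof}
We have $c>\sigma$ by \eqref{eq:Jensen}. Also $S\geq-c$, with equality exactly
on the zero set $Z$ of $\Omega_0$.

Let $L$ be the linearization of $\psi\mapsto S(\omega+\ddb\psi)$ at $0$; it is
an elliptic operator of order four. We claim that $L\psi>0$ on $Z$ for some
smooth $\psi$. Otherwise the Hahn--Banach theorem in $C(Z)$ yields a non-zero
measure on $Z$ which annihilates the image of $L$. By elliptic regularity this
measure has a smooth density on $M$. That is impossible, as $Z$ has empty
interior.

For small $\varepsilon>0$, the form $\omega+\varepsilon\,\ddb\psi$ therefore
has $\min S>-c$. Taking it as the base point in Lemma~\ref{lem:slope}(b), we
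get $\lambda(\alpha)>\sigma-c$.
\end{proof}

\section{A priori estimates}\label{s:est}

\subsection{A family of equations}\label{s:family}

Fix numbers $c_0\leq c_1$ with
\begin{equation}\label{eq:c0}
c_0\geq\sigma,\qquad c_0>\sigma-\lambda(\alpha),\qquad c_1>\sigma,
\end{equation}
and put $\eta=\sigma/(12c_1)$. By Yau's theorem \cite{Yau}, we can choose the
base point $\omega_0\in\alpha$ so that $\omega_0^2\geq(1-\eta)^2\nu$. The
inequality of the arithmetic and geometric means then gives, for every
$\omega\in\alpha$,
\begin{equation}\label{eq:AMGM}
\tr\omega_0\geq2\,(\omega_0^2/\omega^2)^{1/2}\geq2(1-\eta)\,u .
\end{equation}
Choose $A>0$ with $\rho_0\geq-A\omega_0$. Using \eqref{eq:J}, choose
$k_0\geq A$ so large that
\begin{equation}\label{eq:k0}
2k_0\eta>4A+c_1,\qquad k_0\cJ_{\omega_0}-|\cJ_{\rho_0}|\geq\cD-C .
\end{equation}
For $c>\sigma$, $k\geq0$ and $\tau\in[0,1]$ we consider the equation
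\begin{equation}\label{eq:family}
\Delta(f-k\varphi)=\tau\bigl(c\,G(tu^2)+\tr\rho_0\bigr),\qquad t=t(\omega,c).
\end{equation}
By \eqref{eq:traces}, it is equivalent to
\begin{equation}\label{eq:familyS}
S=-\tau c\,G(tu^2)+k(\tr\omega_0-2)+(1-\tau)\tr\rho_0 ,
\end{equation}
and for $(k,\tau)=(0,1)$ it is \eqref{eq:S}.

In the rest of this section, $\omega$ is a smooth solution of
\eqref{eq:family} with $c\in[c_0,c_1]$, $c>\sigma$, and
\begin{equation}\label{eq:range}
\text{either}\quad \tau=1,\ 0\leq k\leq k_0,\qquad
\text{or}\quad k=k_0,\ 0\leq\tau\leq1 .
\end{equation}
Constants $C$ are independent of $\omega$, $c$, $k$ and $\tau$. We write $G$
for $G(tu^2)$.

\subsection{The energy of a solution}

\begin{lemma}\label{lem:log}
$\cD(\omega)+\cH(\omega)\leq C\log(2+t)$.
\end{lemma}

\begin{proof}
The form $\chi=k\omega_0+(1-\tau)\rho_0$ is non-negative in both cases of
\eqref{eq:range}. Let
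\[
\cN=\cM+\cJ_\chi=\cH-\tau\cJ_{\rho_0}+k\cJ_{\omega_0}.
\]
Since $\bar\chi=2k-(1-\tau)\sigma$, equation \eqref{eq:familyS} gives
$-S-\sigma+\tr\chi-\bar\chi=\tau(cG-\sigma)$. Now $0\leq1-G\leq\min\{1,tu^2\}$,
so Lemma~\ref{lem:slope}(a) yields
\[
\cN(\omega)+\tau(c-\sigma)\cD(\omega)\leq\tau c\,\av{v\,(1-G)}
\leq c_1\av{(-\varphi)\min\{1,tu^2\}} .
\]
For any $\ell\geq0$ we have $-\varphi\leq\ell+a^{-1}e^{-a\ell}e^{-a\varphi}$.
Since $u^2\omega^2=\nu\leq C\omega_0^2$, it follows from \eqref{eq:Tian} that
\[
\av{(-\varphi)\min\{1,tu^2\}}\leq
\ell+\frac{t\,e^{-a\ell}}{aV}\int_Me^{-a\varphi}\nu\leq\ell+Ct\,e^{-a\ell}.
\]
With $\ell=a^{-1}\log(2+t)$ we obtain
\begin{equation}\label{eq:N}
\cN(\omega)+\tau(c-\sigma)\cD(\omega)\leq C\log(2+t).
\end{equation}

By \eqref{eq:c0} we can fix $\lambda$ with
$\sigma-c_0<\lambda<\lambda(\alpha)$. If $\tau=1$, then
$\cN\geq\cM\geq\lambda\cD-C$, so the left side of \eqref{eq:N} is at least
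$(\lambda+c_0-\sigma)\cD-C$. If $k=k_0$, it is at least $\cD-C$ by
\eqref{eq:k0}. In both cases $\cD\leq C\log(2+t)$. Finally,
$\cH\leq\cN+C\cD$ by \eqref{eq:J}, and $\cN\leq C\log(2+t)$ by \eqref{eq:N}.
\end{proof}

\subsection{The size of the holomorphic form}

The next estimate is the one which uses that $\Omega_0$ is holomorphic.

\begin{lemma}\label{lem:t}
$t\leq C$.
\end{lemma}

\begin{proof}
We may assume that $t$ is so large that $(2c_1/\sigma)^2\,t^{-1/2}\leq\eta$.

We first show that $u$ is far from constant. Let $E=\{G\geq\sigma/2c\}$ and let
$z=\av{1_E}$. By \eqref{eq:mean}, $\sigma/c\leq z+\sigma/2c$, so
$z\geq\sigma/2c\geq6\eta$. On $E$ we have
$u\leq(2c/\sigma)^2t^{-1/2}\leq\eta$. Applying the Cauchy--Schwarz inequality
on the complement of $E$, we find
\begin{equation}\label{eq:u1}
\av{u}\leq\eta+(1-z)^{1/2}\leq1-2\eta .
\end{equation}
Also $1=\av{u^2}^2\leq\av{u}\av{u^3}$. So \eqref{eq:AMGM} and \eqref{eq:u1}
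give
\begin{align}
\av{u\,(\tr\omega_0-2)}&\geq2(1-\eta)-2(1-2\eta)=2\eta,\label{eq:u2}\\
\av{u^2\tr\omega_0}&\geq\frac{2(1-\eta)}{1-2\eta}\geq2(1+\eta).\label{eq:u3}
\end{align}

Away from the zeros of $\Omega_0$ we have $\ddb\log u^2=\rho$, and hence
$\Delta u^2=Su^2+4|\partial u|^2$. As $u^2$ is smooth on $M$, we get Bochner's
formula
\begin{equation}\label{eq:Bochner}
4\av{|\partial u|^2}=-\av{Su^2}.
\end{equation}

Suppose that $k=k_0$. Then $S\geq(k_0-A)\tr\omega_0-2k_0-c_1$ by
\eqref{eq:familyS}. By \eqref{eq:u3} and \eqref{eq:k0},
\[
\av{Su^2}\geq2k_0\eta-2A(1+\eta)-c_1>0,
\]
which contradicts \eqref{eq:Bochner}. So this case does not occur for such
large $t$.

Suppose that $\tau=1$. By \eqref{eq:familyS}, \eqref{eq:u3} and
\eqref{eq:Bochner},
\[
4\av{|\partial u|^2}=c\av{Gu^2}-k\av{u^2(\tr\omega_0-2)}
\leq c_1t^{-1/4}\av{u^{3/2}}\leq c_1t^{-1/4}.
\]
Since $\Delta\varphi\leq2$, we also have
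\[
\av{|\partial\varphi|^2}=\av{(-\varphi)\Delta\varphi}\leq2p_2\leq6\,\cD(\omega).
\]
The left side of \eqref{eq:u2} equals $-\av{u\,\Delta\varphi}$. Integrating by
parts and using Lemma~\ref{lem:log}, we conclude that
\[
4\eta^2\leq\av{|\partial u|^2}\,\av{|\partial\varphi|^2}
\leq\tfrac32\,c_1t^{-1/4}\,\cD(\omega)\leq C\,t^{-1/4}\log(2+t).
\]
This bounds $t$.
\end{proof}

\subsection{Higher derivatives}

We use the following theorem of Chen and Cheng \cite{CC}. Suppose that a smooth
K\"ahler form $\omega=\omega_0+\ddb\varphi$, with $\sup\varphi=0$, satisfies
\[
\omega^2=e^f\omega_0^2,\qquad \Delta f=q+\tr\beta ,
\]
where $q$ is a smooth function and $\beta$ is a smooth closed $(1,1)$-form.
Then, for each $p<\infty$, the norms $\|\varphi\|_{W^{4,p}}$ and
$\|f\|_{W^{2,p}}$ are bounded in terms of $\omega_0$, $p$, $\sup|q|$,
$\sup|\beta|_{\omega_0}$ and an upper bound for $\cH(\omega)$.

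\begin{prop}\label{prop:apriori}
Assume \eqref{eq:c0}. For the smooth solutions of \eqref{eq:family} with
$c\in[c_0,c_1]$, $c>\sigma$ and $(k,\tau)$ as in \eqref{eq:range}, the number
$t$ and all $C^m$-norms of $\varphi$ and $f$ are uniformly bounded.
\end{prop}

\begin{proof}
Lemmas \ref{lem:log} and \ref{lem:t} bound $t$ and $\cH(\omega)$. Equation
\eqref{eq:family} has the form above, with $q=\tau cG+2k$ and
$\beta=\tau\rho_0-k\omega_0$, both of which are bounded. Hence $f$ is bounded
in $C^{1,\gamma}$ and $\varphi$ in $C^{3,\gamma}$, for $0<\gamma<1$, and
$\omega$ is uniformly equivalent to $\omega_0$. Now
$G=G(te^{-f}\nu/\omega_0^2)$ is a smooth function of $t$, $f$ and the point of
$M$. Schauder estimates, applied alternately to \eqref{eq:family} and to the
derivatives of $\omega^2=e^f\omega_0^2$, give the remaining bounds.
\end{proof}

\section{Existence of solutions}\label{s:exist}

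\subsection{Prescribing the constant}

\begin{theo}\label{th:exist}
Equation \eqref{eq:S} has a solution with $\omega\in\alpha$ and $t>0$ if and
only if $c>c_*(\alpha)$. Moreover, if $c_*(\alpha)<c_0<c_1$, there is a
connected set of solutions $(\omega,t,c)$ on which $c$ takes both values $c_0$
and $c_1$.
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}, so it suffices to prove the second
statement. Choose $\omega_0$ and $k_0$ as in Section~\ref{s:family}.

Let $B$ be the Banach space of $C^{3,\gamma}$ functions $b$ with
$\int b\,\omega_0^2=0$. By Yau's theorem, each $b\in B$ determines a unique
K\"ahler form $\omega=\omega_0+\ddb\varphi$ such that $\omega^2$ is a constant
multiple of $e^b\omega_0^2$. The map $b\mapsto\varphi\in C^{5,\gamma}$ is
continuous and bounded on bounded sets. The same is true of
$(b,c)\mapsto t=t(\omega,c)$, for $c\in[c_0,c_1]$. Define
$T_{c,k,\tau}(b)=b'\in B$ by the linear equation
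\[
\Delta(b'-k\varphi)=\tau\bigl(c\,G(tu^2)+\tr\rho_0\bigr).
\]
This is uniquely solvable, because the right side has average
$\tau(\sigma-\sigma)=0$. By Schauder estimates $b'$ is bounded in
$C^{5,\gamma}$ when $b$ is bounded in $B$. So $T$ is a continuous compact map
of $(b,c,k,\tau)$. At a fixed point, $b-f$ is constant and $\omega$ solves
\eqref{eq:family}; it is then smooth, by the bootstrap in
Proposition~\ref{prop:apriori}.

Let $(k,\tau)$ move along the broken line
\[
(0,0)\longrightarrow(k_0,0)\longrightarrow(k_0,1)\longrightarrow(0,1).
\]
On the first segment, a fixed point satisfies $f=k\varphi+\text{const}$. Since
$f\leq0$ at a maximum of $\varphi$ and $f\geq0$ at a minimum, we get $f=0$,
i.e., $b=0$. On the other two segments the fixed points are bounded in $B$ by
Proposition~\ref{prop:apriori}. Since $T_{c,0,0}=0$, the Leray--Schauder degree
of ${\rm Id}-T_{c,0,1}$ on a large ball is $1$, for all $c\in[c_0,c_1]$. The
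continuation theorem of Leray and Schauder \cite{LS} now gives a connected set
of pairs $(b,c)$ with $T_{c,0,1}(b)=b$ which meets both $c=c_0$ and $c=c_1$.
\end{proof}

\subsection{Prescribing the symplectic class}

The class of $F$ is $\alpha+\sqrt t\,[\re\Omega_0]$, so we next ask which
values of $t$ occur.

\begin{theo}\label{th:classes}
{\rm (i)} For every sufficiently large $t$, equation \eqref{eq:S} has a
solution $(\omega,c)$ with $\omega\in\alpha$.

\smallskip\noindent{\rm (ii)} Suppose that $(M,I)$ has no non-zero holomorphic
vector field, and that $\alpha$ contains a K\"ahler form $\omega_*$ of constant
scalar curvature. Then there is a solution for every $t>0$, and any sequence of
solutions with $t\to0$ converges to $\omega_*$ in $C^\infty$.

\smallskip\noindent{\rm (iii)} If $\lambda(\alpha)<0$, there is no solution
with $0<t\leq(1-\lambda(\alpha)/\sigma)^4-1$.
\end{theo}

\begin{proof}
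(i) For $c_0>c_*(\alpha)$, let $t_0(c_0)$ be the supremum of $t$ over the
solutions of \eqref{eq:S} with $c=c_0$. It is finite by
Proposition~\ref{prop:apriori}. Solutions with $c=c_1$ have
$t\geq(c_1/\sigma)^4-1$ by \eqref{eq:Jensen}. Letting $c_1\to\infty$ and using
the connected sets of Theorem~\ref{th:exist}, we see that every
$t\geq t_0(c_0)$ occurs.

(ii) Under these hypotheses the K-energy is coercive, by Berman, Darvas and Lu
\cite{BDL}: $\cM\geq\varepsilon(\cD-p_0)-C$ for some $\varepsilon>0$, where
$\cD-p_0$ is Aubin's $J$-functional. Thus $\lambda(\alpha)>0$ and
$c_*(\alpha)=\sigma$. Proposition~\ref{prop:apriori} now applies with
$c_0=\sigma$ and $c_1=2\sigma$. In particular $tu^2$ is uniformly bounded for
the solutions with $\sigma<c\leq2\sigma$, so that
\[
1-\sigma/c=\av{1-G(tu^2)}\geq C^{-1}t\,\av{u^2}=C^{-1}t .
\]
Hence $t_0(c)\to0$ as $c\to\sigma$, and every $t>0$ occurs by the proof of (i).

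If $t\to0$ along a sequence of solutions, then $c\to\sigma$ by
\eqref{eq:Jensen}. The sequence is therefore precompact in $C^\infty$, and each
limit is a K\"ahler form with $S=-\sigma$. By the uniqueness theorem in
\cite{BB}, the limit is $\omega_*$.

(iii) This follows from Proposition~\ref{prop:nec} and \eqref{eq:Jensen}.
\end{proof}

\section{Compact weakly anti-selfdual almost K\"ahler manifolds}

\subsection{The underlying manifolds}

\begin{cor}\label{cor:diffeo}
A compact oriented $4$-manifold admits a non-integrable weakly anti-selfdual
almost K\"ahler structure of type D if and only if it underlies a K\"ahler
surface with $b^+>1$ which is neither a complex torus nor a K3 surface.
\end{cor}

\begin{proof}
A K\"ahler surface has $b^+=1+2p_g$, and its canonical bundle is trivial
exactly when it is a torus or a K3 surface. Existence thus follows from
Theorems \ref{th:structure} and \ref{th:exist}. Conversely,
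Theorem~\ref{th:structure} provides a K\"ahler structure with $\Omega\neq0$
whose scalar curvature has no zero. So $p_g>0$ and $c_1\cdot[\omega]\neq0$.
\end{proof}

No minimality is required. The list therefore contains many manifolds which
violate the Hitchin--Thorpe inequality and carry no Einstein metric.

\subsection{Weak anti-selfduality and the Goldberg conjecture}

\begin{cor}\label{cor:KE}
Every compact K\"ahler--Einstein surface with negative scalar curvature and
$p_g>0$ is a $C^\infty$ limit of non-integrable weakly anti-selfdual almost
K\"ahler structures.
\end{cor}

\begin{proof}
There are no non-zero holomorphic vector fields, so we can apply Theorems
\ref{th:classes}(ii) and \ref{th:structure}.
\end{proof}

In the next example the failure of integrability is a property of the
symplectic form itself. Compact ball quotients with $p_g>0$ exist, because
$\chi({\mathcal O})$ is positive and multiplicative under finite coverings.

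\begin{cor}\label{cor:ball}
Let $(M,I)$ be a smooth compact quotient of the complex $2$-ball, let $\alpha$
be the class of its K\"ahler--Einstein metric, and let $\Omega\neq0$ be any
holomorphic $2$-form. Then $\alpha+[\re\Omega]$ contains a symplectic form $F$
which has a compatible weakly anti-selfdual metric, but no compatible K\"ahler
metric and no compatible Einstein metric.
\end{cor}

\begin{proof}
Theorems \ref{th:classes}(ii) and \ref{th:structure} provide $F$ and the weakly
anti-selfdual metric.

Suppose that $F$ is a K\"ahler form for a complex structure $J'$. By Siu's
rigidity theorem \cite{Siu}, the identity $(M,J')\to(M,I)$ is homotopic to a
holomorphic or anti-holomorphic map. Hence $[\re\Omega]$ has type
$(2,0)+(0,2)$ for $J'$, and $[F]\cdot[\re\Omega]=0$. But this number is
$\int(\re\Omega)^2>0$.

Suppose that $F$ has a compatible Einstein metric. By LeBrun's theorem
\cite{Le95}, this is the complex hyperbolic metric, up to scale and a
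diffeomorphism. The diffeomorphism preserves the orientation, as the signature
is non-zero. For the corresponding K\"ahler structure we have
$F=a\,\omega'+\re\Omega'$, where $a$ is constant and $\Omega'$ is holomorphic
of constant length. The canonical bundle is non-trivial, so $\Omega'=0$. Then
$F$ is a K\"ahler form, which we have excluded.
\end{proof}

\begin{rem}{\rm
On a compact surface, the metric $h=c^2S^{-2}g$ of Theorem~\ref{th:structure}
is never Einstein when $\Omega\neq0$. Indeed, $g$ would then be Bach-flat,
hence extremal \cite{De}. The form $\Omega$ has zeros, so $S$ is not constant
by \eqref{eq:main}. Its gradient would thus be a non-trivial holomorphic vector
field with a zero, and this forces $p_g=0$ \cite{CHK}.}
\end{rem}

\end{document}
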